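# A direct proof of the ergodic theorem for invariant capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Wu and Zhao proved that a map preserving a continuous upper probability is ergodic if and only if the time averages of every bounded measurable function converge quasi-surely to a constant. The shortest previous route we know constructs invariant probabilities by Banach limits and then applies Birkhoff's theorem. We give a one-page proof that uses neither, and needs only basic properties of the Lebesgue integral. It also gives the Choquet bounds on the limit and the convergence theorem of Cerreia-Vioglio, Maccheroni and Marinacci.

## 1. The theorem

Let $(\Omega,\mathcal F)$ be a measurable space. An *upper probability* is a set function $V(A)=\sup_{P\in\mathcal P}P(A)$, where $\mathcal P$ is a nonempty family of finitely additive probabilities on $\mathcal F$. The corresponding *lower probability* is $v(A)=1-V(A^c)$. We call $V$ *continuous* if $V(E_n)\to V(E)$ whenever $E_n\uparrow E$ or $E_n\downarrow E$. A statement holds *quasi-surely* (q.s.) if it holds outside a set $A$ with $V(A)=0$. For $\mu=V$ or $\mu=v$, the Choquet integral is

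$$\int f\,d\mu=\int_0^\infty\mu(f\ge t)\,dt+\int_{-\infty}^0\bigl(\mu(f\ge t)-1\bigr)\,dt .$$

A measurable map $\theta:\Omega\to\Omega$ *preserves* $V$ if $V(\theta^{-1}A)=V(A)$ for all $A\in\mathcal F$. A set $B\in\mathcal F$ is *invariant* if $\theta^{-1}B=B$. The map is *ergodic* if every invariant $B$ satisfies

$$V(B)=0\quad\text{or}\quad V(B^c)=0.$$

The definition in [4] also requires $V(B)\in\{0,1\}$. This is then automatic, since $V(B)+V(B^c)\ge1$. Write

$$S_nf=\sum_{k=0}^{n-1}f\circ\theta^k,\qquad A_nf=\frac1nS_nf .$$

**Theorem.** *Let $V$ be a continuous upper probability and let $\theta$ preserve $V$.*

**(a)** *For every bounded measurable $f$, the averages $A_nf$ converge quasi-surely.*

**(b)** *The map $\theta$ is ergodic if and only if, for every bounded measurable $f$, there is a constant $c(f)$ such that $A_nf\to c(f)$ quasi-surely.*

**(c)** *In that case $\int f\,dv\le c(f)\le\int f\,dV$.*

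There is no assumption on the measurable space, and $\theta$ need not be invertible.

## 2. Previous proofs and what is new

Part (a) is due to Cerreia-Vioglio, Maccheroni and Marinacci [2, Theorem 2]. They use compactness of the set of probabilities $P\le V$ to show that each such $P$ agrees on invariant sets with some invariant probability. This reduces (a) to Birkhoff's theorem.

Part (b) is the main theorem of Feng, Wu and Zhao [4] (Theorem 4.18 of the preprint, Theorem 4.5 of the journal version). They quote (a) and combine it with their characterizations of ergodicity by almost invariant sets and functions. They prove (c) for concave $V$ (Theorem 4.19 of the preprint), using subadditivity and a dominated convergence theorem for the Choquet integral.

Sheng and Song [11, Section 2] give a brief construction of the invariant probabilities of [2] by a Banach limit. Their bounds on the limit imply (c) without concavity. Feng, Huang, Liu and Zhao [3] use the same invariant probabilities and Birkhoff's theorem to show that $c(f)=\int f\,dQ$ for a unique invariant $Q\le V$. They also extend the convergence to $L^1(Q)$. Related theorems for sublinear expectations appear in [7] and in the preprint of [5], which uses a sublinear maximal inequality and conditional expectations.

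The simplest previous route to (b) that we know therefore has three ingredients:

1. the construction of invariant probabilities by a Banach limit;
2. Birkhoff's theorem for those probabilities;
3. a passage back to $V$ through invariant sets.

**What is new here is the proof.** We show that no invariant probability is needed. The classical block argument for Birkhoff's theorem produces one small exceptional set $E$, and one must bound the expected frequency of visits to $E$. For every $P\le V$, invariant or not, that frequency is at most $V(E)$. The argument can therefore be run directly under $P$. Ingredients 1 and 3 disappear, and the complete proof is about as long as a short proof of ingredient 2 alone. It uses no compactness, Banach limit, maximal inequality, conditional expectation or earlier ergodic theorem.

The block argument itself is due to Kamae [8] and Katznelson and Weiss [9]; see also Keane and Petersen [10]. Versions of it have been used for other non-invariant measures. Gray [6, Section 7.2] assumes that the Cesàro means of $P\circ\theta^{-k}$ converge setwise, and Carvalho and Moreira [1] assume that the measure is half-invariant. We need neither property as an input.

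## 3. The proof

Let $\mathcal C$ be the set of finitely additive probabilities $P\le V$, so that $V=\sup_{P\in\mathcal C}P$. Every $P\in\mathcal C$ is countably additive, because $P(E_n)\le V(E_n)\to0$ when $E_n\downarrow\emptyset$. Since $\theta$ preserves $V$,

$$P(\theta^{-k}E)\le V(E)\qquad(P\in\mathcal C,\ E\in\mathcal F,\ k\ge0).\tag{1}$$

For real-valued measurable $f$, put $\overline f=\limsup_nA_nf$ and $\underline f=\liminf_nA_nf$. Both functions are $\theta$-invariant at every point, since $(A_nf)\circ\theta=\frac{n+1}{n}A_{n+1}f-\frac1nf$.

**Lemma.** *Let $f:\Omega\to[0,\infty)$ be measurable and let $u=\min(\overline f,1)$. Then for every $P\in\mathcal C$,*

$$\int u\,dP\le\liminf_{n\to\infty}\int A_nf\,dP .$$

*Proof.* Fix $\varepsilon>0$. The sets

$$E_N=\{A_mf<u-\varepsilon\ \text{ for all }1\le m\le N\}$$

decrease to $\emptyset$, because $u-\varepsilon<\overline f$ everywhere. Choose $N$ with $V(E_N)\le\varepsilon$, and put

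$$h=f-u+\varepsilon+\mathbf 1_{E_N}.$$

For every $\omega$ there is an $m\in\{1,\dots,N\}$ with $S_mh(\omega)\ge0$. On $E_N$ take $m=1$. Off $E_N$ use the definition of $E_N$ and the invariance of $u$.

It follows that $S_nh\ge-N$ everywhere, for all $n$. For $n\le N$ this holds because $h\ge-1$. For $n>N$ it follows by induction, since with $m$ as above

$$S_nh(\omega)=S_mh(\omega)+S_{n-m}h(\theta^m\omega)\ge S_{n-m}h(\theta^m\omega).$$

Dividing $S_nh\ge-N$ by $n$ gives

$$u\le A_nf+A_n\mathbf 1_{E_N}+\varepsilon+\frac Nn .$$

By (1), $\int A_n\mathbf 1_{E_N}\,dP\le V(E_N)\le\varepsilon$. Hence $\int u\,dP\le\int A_nf\,dP+2\varepsilon+N/n$. Let $n\to\infty$, then $\varepsilon\to0$. $\square$

*Proof of the Theorem.* Averages and Choquet integrals commute with the maps $f\mapsto af+b$ for $a>0$, so we may assume $0\le f\le1$.

**(a)** Let $P\in\mathcal C$. The Lemma, applied to $f$ and to $1-f$, gives

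$$\int\overline f\,dP\le\liminf_n\int A_nf\,dP\le\limsup_n\int A_nf\,dP\le\int\underline f\,dP .\tag{2}$$

Since $\underline f\le\overline f$, this forces $P(\underline f\ne\overline f)=0$. Taking the supremum over $P$ gives $V(\underline f\ne\overline f)=0$.

**(b)** Suppose $\theta$ is ergodic. Fix $P\in\mathcal C$ and put $c=\int\overline f\,dP$. Since $c$ is the mean of $\overline f$, each of the invariant sets $\{\overline f\le c\}$ and $\{\overline f\ge c\}$ has positive $P$-measure, so neither is $V$-null. By ergodicity, both complements are $V$-null. Thus $\overline f=c$ q.s., and (a) gives $A_nf\to c$ q.s.

Conversely, if $B$ is invariant then $A_n\mathbf 1_B=\mathbf 1_B$ for all $n$. If this function is q.s. constant, then $V(B)=0$ or $V(B^c)=0$.

**(c)** By (2) and (b),

$$c(f)=\lim_n\int A_nf\,dP\qquad\text{for every }P\in\mathcal C.\tag{3}$$

Applying (1) to $\{f\ge t\}$ and to its complement gives

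$$v(f\ge t)\le P(f\circ\theta^k\ge t)\le V(f\ge t).$$

Integrating over $t\in[0,1]$ yields $\int f\,dv\le\int f\circ\theta^k\,dP\le\int f\,dV$. Average over $k<n$ and apply (3). $\square$

**Remark.** The proof uses only that $V$ is an upper probability, that $V(\theta^{-1}A)\le V(A)$, and that $V(E_n)\to0$ when $E_n\downarrow\emptyset$. The last condition cannot be replaced by continuity from below. On $\mathbb Z$, let $\theta(x)=x+1$ and let $V$ be the supremum of all point masses. Then $V$ is invariant and continuous from below, and $\theta$ is ergodic. But the averages of the indicator of $\bigcup_{j\ge0}[4^j,2\cdot4^j)$ diverge at every point.

## 4. Two consequences

The proof of the Theorem is complete. We now show that it also gives the later strengthening in [3] and the strong law in [4], still without quoting an ergodic theorem. The invariant probability, which was the starting point of the earlier proofs, comes out as a by-product.

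**Corollary 1** (Feng, Huang, Liu and Zhao [3]). *In the setting of the Theorem, let $\theta$ be ergodic. Then there is exactly one $\theta$-invariant probability $Q\le V$. It agrees with $V$ on invariant sets, and so is ergodic. For every real-valued $f\in L^1(Q)$, we have $A_nf\to\int f\,dQ$ quasi-surely.*

*Proof.* Put $Q(A)=c(\mathbf 1_A)$. By (3),

$$Q(A)=\lim_n\frac1n\sum_{k=0}^{n-1}P(\theta^{-k}A)\qquad\text{for every }P\in\mathcal C.$$

So $Q$ is an invariant finitely additive probability, and every invariant $P\in\mathcal C$ equals $Q$. By (1), $Q\in\mathcal C$, so $Q$ is countably additive.

Let $B$ be invariant. If $V(B)=0$, then $Q(B)=0$. Otherwise $V(B^c)=0$, so $Q(B)=1=V(B)$.

The identity $c(f)=\int f\,dQ$ holds for simple $f$ by linearity, and for bounded $f$ by uniform approximation. For integrable $f$ we may assume $f\ge0$, by splitting into positive and negative parts. Put $a=\int f\,dQ$. For each integer $k\ge1$, the bounded case gives $\underline f\ge\int\min(f,k)\,dQ$ q.s. Hence $\underline f\ge a$ holds $Q$-a.s.

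The Lemma, applied to $f/k$ with $P=Q$, gives $\int\min(\overline f,k)\,dQ\le a$. Letting $k\to\infty$ yields $\int\overline f\,dQ\le a$. Therefore $\underline f=\overline f=a$ holds $Q$-a.s. The set where this fails is invariant and $Q$-null, so it is $V$-null. $\square$

For a real-valued process $Y=(Y_1,Y_2,\dots)$, define $V_Y(C)=V(Y\in C)$ on the product $\sigma$-algebra of $\mathbb R^{\mathbb N}$, and let $\tau$ be the shift. The process is *stationary* if $V_Y(\tau^{-1}C)=V_Y(C)$ for every measurable $C$ depending on finitely many coordinates. It is *ergodic* if $\tau$ is ergodic for $V_Y$.

**Corollary 2** ([4], Theorem 5.4 of the preprint, where the bounds assume concavity). *Let $V$ be a continuous upper probability and let $Y$ be a uniformly bounded, stationary, ergodic process. Then $\frac1n\sum_{k=1}^nY_k$ converges quasi-surely to a constant in $\left[\int Y_1\,dv,\int Y_1\,dV\right]$.*

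*Proof.* The set function $V_Y$ is a continuous upper probability. Hence the sets $C$ with $V_Y(\tau^{-1}C)=V_Y(C)$ form a monotone class. This class contains the algebra of measurable sets depending on finitely many coordinates, so $\tau$ preserves $V_Y$. Choose $K$ with $|Y_n|\le K$ for all $n$. Apply (b) and (c) to $f(x)=\max(-K,\min(x_1,K))$, noting that $f(\tau^{k-1}Y)=Y_k$. $\square$

## References

[1] M. Carvalho and F. Moreira, *An ergodic theorem for non-invariant measures*, arXiv:1203.6000.

[2] S. Cerreia-Vioglio, F. Maccheroni and M. Marinacci, *Ergodic theorems for lower probabilities*, Proc. Amer. Math. Soc. 144 (2016), 3381–3396; arXiv:1508.01329.

[3] C. Feng, W. Huang, C. Liu and H. Zhao, *Ergodicity and mixing of invariant capacities and applications*, arXiv:2411.00663.

[4] C. Feng, P. Wu and H. Zhao, *Ergodicity of invariant capacities*, Stochastic Process. Appl. 130 (2020), 5037–5059; preprint arXiv:1806.03990 (2018).

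[5] C. Feng and H. Zhao, *Ergodicity of sublinear Markovian semigroups*, SIAM J. Math. Anal. 53 (2021), 5646–5681; preprint arXiv:1705.03549.

[6] R. M. Gray, *Probability, Random Processes, and Ergodic Properties*, Springer, 1988.

[7] W. Huang, C. Liu, S. Peng and B. Qu, *Ergodicity and mixing of sublinear expectation system and applications*, arXiv:2411.03512.

[8] T. Kamae, *A simple proof of the ergodic theorem using nonstandard analysis*, Israel J. Math. 42 (1982), 284–290.

[9] Y. Katznelson and B. Weiss, *A simple proof of some ergodic theorems*, Israel J. Math. 42 (1982), 291–296.

[10] M. Keane and K. Petersen, *Easy and nearly simultaneous proofs of the Ergodic Theorem and Maximal Ergodic Theorem*, IMS Lecture Notes Monogr. Ser. 48 (2006), 248–251.

[11] Y. Sheng and Y. Song, *Continuous ergodic capacities*, Proc. Amer. Math. Soc. 152 (2024); arXiv:2303.02541.
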